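\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title{Finding regular subgraphs in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Average degree $C_r\log\log n$ forces an $r$-regular subgraph in an $n$-vertex graph. The proofs of this fact, like that of Pyber's earlier bound $C_r\log n$, rest on an algebraic theorem of Alon, Friedland and Kalai and do not say how to find the subgraph. The problem of replacing such algebraic arguments by efficient algorithms was raised by Alon in 1990.

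We solve this problem for the theorem of Pyber and its successors. We give a deterministic polynomial-time algorithm which finds an $r$-regular subgraph in every graph of average degree at least $C_r\log\log n$. With randomization, average degree $C\min\{r^2\log\log n,\,r\log(n/r)\}$ suffices, which matches the existence theorems of Chakraborti, Janzer, Methuku and Montgomery. In both cases the exponent of the running time is independent of $r$.
\end{abstract}

\section{Introduction}

Whether a graph has a \emph{spanning} $r$-regular subgraph can be decided in polynomial time by matching theory. Once the vertex set of the subgraph has to be chosen as well, the problem becomes much harder: it is NP-complete already for $r=3$ (see \cite{GJ}). Nevertheless, a rather small number of edges guarantees that such a subgraph exists. The study of this phenomenon began with a question of Erd\H os and Sauer \cite{Erd} from 1975. Its central tool has been the following theorem, together with its extension to prime powers.

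\begin{theorem}[Alon--Friedland--Kalai \cite{AFK}]\label{thm:AFK}
Let $p$ be a prime. A graph with average degree greater than $2p-2$ and maximum degree at most $2p-1$ has a $p$-regular subgraph.
\end{theorem}

Using this tool, Pyber \cite{Pyb} proved in 1985 that average degree $C_r\log n$ forces an $r$-regular subgraph in an $n$-vertex graph. Pyber, R\"odl and Szemer\'edi \cite{PRS} replaced $n$ by the maximum degree. They also constructed graphs of average degree $c\log\log n$ which have no $r$-regular subgraph for any $r\geq3$. Janzer and Sudakov \cite{JS} obtained the matching upper bound $C_r\log\log n$. Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM} then showed that average degree $C\min\{r^2\log\log n,\,r\log(n/r)\}$ is enough. They also proved that this has the right order when $3\leq r\leq(\log n)^{1-\Omega(1)}$ and when $\log n\leq r\leq n/100$.

Each of these upper bounds first passes to a subgraph which is very close to regular and then appeals to \cite{AFK}. That last step shows that a system of congruences has a non-trivial solution, without producing one. In his 1990 ICM lecture \cite{Alon90}, and again in \cite{Alon99}, Alon raised the problem of finding efficient algorithms for the search problems which arise from algebraic proofs of this kind. In the present setting the problem is the following: given a graph which has enough edges for the above theorems to apply, find a regular subgraph in it. To the best of our knowledge, no polynomial-time algorithm was known even for finding a cubic subgraph in a graph with $Cn\log n$ edges.

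We show that the search problem can be solved at the densities of \cite{CJMM}, up to the value of the absolute constant.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with the following property. Let $r$ be a positive integer and let $\Delta\geq4r$. Given $r$ and an $n$-vertex graph with maximum degree at most $\Delta$ and average degree at least
\[
C\min\{r^2\log\log\Delta,\ r\log(\Delta/r)\},
\]
the algorithm finds an $r$-regular subgraph in expected time polynomial in $n$.
\end{theorem}

Randomness can be avoided if we allow a worse dependence on $r$.

\begin{theorem}\label{thm:det}
There are an absolute constant $C$ and a deterministic algorithm with the following property. Let $r$ be a positive integer and let $\Delta\geq4$. Given $r$ and an $n$-vertex graph with maximum degree at most $\Delta$ and average degree at least $Cr^6\log\log\Delta$, the algorithm finds an $r$-regular subgraph in time polynomial in $n$.
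\end{theorem}

Thus, for each fixed $r\geq3$, an $r$-regular subgraph can be found deterministically as soon as the graph has $C_rn\log\log n$ edges. By the construction in \cite{PRS}, below this order there may be nothing to find.

Both results are deduced from an algorithm for graphs whose maximum degree is comparable to their average degree. It takes over the role of Theorem \ref{thm:AFK}, which we do not use.

\begin{theorem}\label{thm:almost}
Let $r$ be a positive integer and let $G$ be a graph with average degree $d>0$ and maximum degree at most $D$.
\begin{enumerate}
\item[(i)] If $d^2\geq2^{12}rD$, then an $r$-regular subgraph of $G$ can be found in expected polynomial time.
\item[(ii)] If $d^3\geq2^{18}r^2D^2$, then one can be found in deterministic polynomial time.
\end{enumerate}
\end{theorem}

When $D=O(d)$, part (i) finds a regular subgraph of degree $\Omega(d)$. The existence of such a subgraph was proved in \cite{CJMM}.

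\medskip

Section \ref{sec:overview} describes the main ideas and Section \ref{sec:prelim} collects our tools. In Section \ref{sec:key} we prove two key lemmas, on permanents and on determinants, and deduce Theorem \ref{thm:almost}. Theorems \ref{thm:main} and \ref{thm:det} are proved in Section \ref{sec:complete}, and Section \ref{sec:remarks} contains some remarks.

\textbf{Notation.} Graphs are simple, subgraphs are non-empty and $\log$ means $\log_2$. We write $N(v)$ for the neighbourhood of a vertex $v$, and $e(S,T)$ for the number of edges between $S$ and $T$. A bipartite graph is \emph{$t\times t$} if both parts have size $t$, and $\per(F)$ is the number of perfect matchings of such a graph $F$. For $t=0$, permanents and determinants are equal to $1$. An \emph{$r$-factor} is a spanning $r$-regular subgraph. Polynomial time always means time $n^{O(1)}$, where $n$ is the order of the input graph and the exponent is an absolute constant.

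\section{An overview of the proof}\label{sec:overview}

We may work in a bipartite graph. If we knew the vertex set of an $r$-regular subgraph, a flow computation would supply its edges. So the task is to find the vertex set, and we do this by starting from a suitable set and shrinking it.

Suppose that a $t\times t$ subgraph $F$ has more than $r^t$ perfect matchings. If $F$ has no $r$-factor, then the flow computation returns, for some $s\geq1$, a set of fewer than $rs$ edges which contains at least $s$ edges of every perfect matching. One of these edges lies in more than a $1/r$ proportion of the perfect matchings. Removing its two ends leaves a $(t-1)\times(t-1)$ graph with more than $r^{t-1}$ perfect matchings. This inequality is false for the graph with no vertices, so the process must stop at a non-empty graph with an $r$-factor. Passing to the link of a popular element in this way is familiar from work on sunflowers \cite{ALWZ}. To recognize the popular edge we only need to count perfect matchings approximately, which can be done by the algorithm of Jerrum, Sinclair and Vigoda \cite{JSV}.

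A starting set is easy to obtain if the maximum degree is comparable to the average degree. Such a graph has far more large matchings than vertex subsets, so the vertex set of a random large matching is likely to carry many other matchings. Counting matchings with a common vertex set was used to prove the existence of regular subgraphs by Janzer, Sudakov and Tomon \cite{JST}.

For the deterministic algorithm we put signs on the edges and use the determinant in place of the permanent. It can be computed exactly, but because of cancellation there need not be a popular edge. We get around this by also allowing edges to be deleted. An unpopular edge can be deleted at little cost, and since the determinant stays non-zero, we must meet $s$ popular edges before the whole set has been processed.

It remains to find a subgraph whose maximum and average degrees are comparable. As in the work of Janzer and Sudakov \cite{JS}, we split one side of the graph into $O_r(\log\log\Delta)$ classes, in each of which the logarithms of the degrees are nearly equal. We then view the neighbourhoods of the vertices on the other side as the edges of a hypergraph. In \cite{CJMM}, bounds for sunflowers are used to obtain the right dependence on $r$. Our randomized algorithm instead restricts to the vertex set of a random matching of the hypergraph, on which a greedy procedure is likely to succeed. The deterministic algorithm uses a one-step version of the degree-biased sampling from \cite{JS}.

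\section{Preliminaries}\label{sec:prelim}

We begin with Ore's classical criterion for a factor, in its algorithmic form.

\begin{lemma}\label{lem:flow}
Given $r$ and a $t\times t$ bipartite graph with parts $X$ and $Y$, one can find in deterministic polynomial time either an $r$-factor, or sets $S\subset X$ and $T\subset Y$ such that $s=|S|+|T|-t$ is positive and $e(S,T)<rs$.
\end{lemma}

\begin{proof}
Direct the edges from $X$ to $Y$ and give them capacity $1$. Add arcs of capacity $r$ from a source to each vertex of $X$ and from each vertex of $Y$ to a sink. An integral flow of value $rt$ gives an $r$-factor. If there is none, take a minimum cut, and let $S$ and $Y\setminus T$ be the parts of $X$ and $Y$ on its source side. Then $r(t-|S|)+e(S,T)+r(t-|T|)<rt$, which says that $e(S,T)<rs$.
\end{proof}

For any $S\subset X$ and $T\subset Y$, a perfect matching has at least $|S|+|T|-t$ edges between $S$ and $T$, since at most $t-|T|$ vertices of $S$ are matched outside $T$.

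\begin{theorem}[Jerrum--Sinclair--Vigoda \cite{JSV}]\label{thm:JSV}
There is a randomized algorithm which, given a $t\times t$ bipartite graph $F$ and $\delta\in(0,1)$, runs in time polynomial in $t$ and $\log(1/\delta)$ and, with probability at least $1-\delta$, returns a number between $\per(F)/2$ and $2\per(F)$.
\end{theorem}

We also use the method of conditional expectations (see \cite{AS}). Let $\Phi$ be a linear combination of polynomially many monomials in independent two-valued random variables, where all coefficients, values and probabilities are rationals of polynomial length. By fixing the variables one at a time, we can find an outcome with $\Phi\geq\E[\Phi]$ in deterministic polynomial time.

The next lemma finds a set of vertices which carries many perfect matchings. Hypergraphs may have repeated edges, and these are regarded as distinct.

\begin{lemma}\label{lem:matching}
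Let $k\geq2$ and let $H$ be a $k$-uniform hypergraph with $N$ vertices, $m\geq1$ edges and maximum degree at most $D$. Let
\[
t=\left\lceil\frac{m}{2kD}\right\rceil\qquad\text{and}\qquad 0<\kappa\leq\frac{kD}{2}\left(\frac{m}{6ND}\right)^k.
\]
Choose $t$ edges in turn, each uniformly among the edges disjoint from those already chosen, and let $U$ be their union. With probability at least $1/2$, the hypergraph $H[U]$ has more than $\kappa^t$ perfect matchings.
\end{lemma}

\begin{proof}
At each step at most $(t-1)kD<m/2$ edges are unavailable. So the process is well defined, and it produces any given matching with probability at most $t!(2/m)^t\leq(2t/m)^t$. There are at most $\binom{N}{kt}\leq(\ee N/(kt))^{kt}$ possibilities for $U$. Hence the probability that $H[U]$ has at most $\kappa^t$ perfect matchings is at most $\beta^t$, where
\[
\beta=\kappa\left(\frac{\ee N}{kt}\right)^k\frac{2t}{m}.
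\]
This expression decreases with $t$. As $t\geq m/(2kD)$, we get $\beta\leq\kappa(6ND/m)^k/(kD)\leq1/2$.
\end{proof}

The following procedure will be used twice. Let $G$ be a bipartite graph with parts $A$ and $B$, and let $p,c$ be positive integers. The \emph{$(p,c)$-greedy procedure} builds a subgraph, starting with no edges. It goes through the vertices $a\in A$ in turn. If at least $p$ neighbours of $a$ currently have degree less than $c$ in the subgraph, then it \emph{selects} $a$ and adds the edges from $a$ to exactly $p$ of them. Suppose that $m$ vertices are selected in total, and let $S$ be the set of vertices in $B$ with final degree $c$. Then
\begin{equation}\label{eq:greedy}
|S|\leq pm/c,\quad\text{and each unselected $a\in A$ has fewer than $p$ neighbours outside $S$.}
\end{equation}

\begin{definition}
An \emph{$(R,\lambda,K)$-graph} is a bipartite graph with parts $A\neq\emptyset$ and $B$ such that every vertex of $A$ has degree $R$, every vertex of $B$ has degree at most $\lambda R$, and $|B|\leq K|A|/\lambda$. Here $R$, $\lambda$ and $K$ are positive integers.
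\end{definition}

Thus $K$ bounds the ratio between the maximum and the average degree in $B$. Observe that
\begin{equation}\label{eq:easy}
\text{an $(R,1,8)$-graph has maximum degree at most $R$ and average degree at least $2R/9$.}
\end{equation}
We now show that every sufficiently dense graph contains either such a graph, or an $(R,\lambda,K)$-graph in which $K$ is a small power of $\lambda$. The degree classes in the proof are of the type used in \cite{JS}.

\begin{lemma}\label{lem:classes}
Let $d,R,P,Q$ be positive integers with $P\leq Q$. Let $G$ have maximum degree at most $\Delta$ and average degree at least $4d$, and suppose that
\[
d\geq8R\min\{\log(\Delta/d),\ Q+2P\log\log\Delta\}.
\]
Then one can find in $G$, in deterministic polynomial time, either an $(R,1,8)$-graph or an $(R,\lambda,K)$-graph with $\lambda\geq2^Q$ and $K\leq4\lambda^{1/P}$.
\end{lemma}

\begin{proof}
Greedily find a bipartite subgraph with at least half of the edges, and repeatedly remove vertices of degree less than $d$ from it. A non-empty graph remains. Name its parts $A$ and $B$ so that $|A|\geq|B|$, and form $H$ by retaining exactly $d$ edges at each vertex of $A$.

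Define integers $L_0=-1,L_1,L_2,\dots$ by
\[
L_{i+1}=\begin{cases}L_i+1&\text{if }L_i<Q,\\ L_i+\lfloor L_i/P\rfloor&\text{otherwise,}\end{cases}
\]
and put $\lambda_i=2^{L_i}$. Let $\ell$ be the first index with $\lambda_\ell\geq\Delta/d$. Since $L_i\geq i-1$ and $\Delta/d\geq4$, we have $\ell\leq2\log(\Delta/d)$. Also, $L_{Q+1}=Q$, and from then on each step multiplies $L_i$ by at least $1+1/(2P)$, so every $2P$ steps at least double it. Therefore $\ell\leq Q+1+2P\lceil\log\log\Delta\rceil\leq2Q+4P\log\log\Delta$. Together these bounds give $d\geq4R\ell$.

For $1\leq i\leq\ell$, let $B_i$ consist of the vertices of $B$ whose degree in $H$ lies in $(\lambda_{i-1}d,\lambda_id]$, and let $e_i$ be the number of edges of $H$ meeting $B_i$. The other vertices of $B$ have degree at most $d/2$, so they meet at most $|A|d/2$ edges. Hence we can fix an $i$ with
\[
e_i\geq\frac{|A|d}{2\ell}\geq2R|A|.
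\]
Set $\lambda=1$ if $L_{i-1}<Q$, and $\lambda=\lambda_i$ otherwise. In both cases $1\leq\lambda\leq\lambda_i$. Run the $(R,\lambda R)$-greedy procedure on $H[A\cup B_i]$, and let $m$ and $S$ be as in \eqref{eq:greedy}. Counting separately the edges at selected vertices, the edges at $S$ and the remaining edges, we obtain
\[
e_i\leq md+\frac{m}{\lambda}\lambda_id+R|A|\leq\frac{2m\lambda_id}{\lambda}+\frac{e_i}{2}.
\]
So $m>0$, and with $K=4\lambda_i/\lambda_{i-1}$ we have $|B_i|\leq e_i/(\lambda_{i-1}d)\leq Km/\lambda$. Thus the selected vertices, the set $B_i$ and the added edges form an $(R,\lambda,K)$-graph. If $L_{i-1}<Q$, then $\lambda=1$ and $K=8$. Otherwise $\lambda\geq2^Q$ and $K\leq4\cdot2^{L_{i-1}/P}\leq4\lambda^{1/P}$.
\end{proof}

\section{The key lemmas}\label{sec:key}

The two lemmas of this section turn a large permanent, or a large determinant, into a subgraph which is exactly regular.

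\begin{lemma}\label{lem:permanent}
There is a randomized polynomial-time algorithm which, given $r$ and a $t\times t$ bipartite graph $F$ with $\per(F)>(4r)^t$, finds an $r$-regular subgraph of $F$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Repeat the following step. If the current graph $F$ has no edges, report failure. If it has an $r$-factor, output one. Otherwise use Theorem \ref{thm:JSV} to estimate $\per(F-x-y)$ for every edge $xy$, choose an edge with the largest estimate, and replace $F$ by $F-x-y$. At most $t^3$ estimates are made in total. Taking $\delta=1/(2t^3)$, all of them are correct within a factor of $2$ with probability at least $1/2$. Assume that this happens.

Consider a step in which $F$ has a perfect matching but no $r$-factor, and take $S,T,s$ from Lemma \ref{lem:flow}. Every perfect matching contains at least $s$ of the fewer than $rs$ edges between $S$ and $T$. So one of these edges lies in at least $\per(F)/r$ perfect matchings, and consequently the chosen edge satisfies $\per(F-x-y)\geq\per(F)/(4r)$.

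By induction, whenever the current graph is $u\times u$, it has more than $(4r)^u$ perfect matchings. This forces $u\geq1$, and it forces the graph to have an edge. So the algorithm never reports failure. Since $u$ decreases at each step, it outputs an $r$-regular subgraph.
\end{proof}

The \emph{support graph} of a matrix is the bipartite graph on its rows and columns whose edges are the positions of the non-zero entries. If a square matrix is non-singular, then its support graph has a perfect matching.

\begin{lemma}\label{lem:determinant}
Given $r$ and a $t\times t$ matrix $M$ with entries in $\{-1,0,1\}$ and $|\det M|>(4r)^t$, one can find an $r$-regular subgraph of the support graph of $M$ in deterministic polynomial time.
\end{lemma}

\begin{proof}
The hypothesis implies $t\geq1$. Apply Lemma \ref{lem:flow} to the support graph. If it returns an $r$-factor, we are done. Suppose that it returns $S,T,s$. We shall construct, in polynomial time, a smaller matrix which also satisfies the hypothesis and whose support graph is contained in that of $M$. This can happen at most $t$ times, so the lemma will follow.

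As long as the current matrix $W$, initially $M$, has a non-zero entry with its row in $S$ and its column in $T$, choose such an entry. Let $W'$ be obtained from $W$ by removing the row and the column of this entry, and let $W''$ be obtained from $W$ by changing the entry to $0$. Then $\det W=\det W''\pm\det W'$. We compute $\det W$ and $\det W'$, and do one of the following.
\begin{itemize}
\item If $|\det W'|\geq\frac1{2r}|\det W|$, replace $W$ by $W'$. Call this a \emph{contraction}.
\item Otherwise replace $W$ by $W''$. Call this a \emph{deletion}. Here $|\det W''|\geq(1-\frac1{2r})|\det W|$.
\end{itemize}
Each operation destroys at least one edge between $S$ and $T$, so there are fewer than $rs$ operations. Suppose that $j$ of them are contractions, and let $M^*$ be the final matrix. It is non-singular and has order $t-j$.

The support graph of $M^*$ has a perfect matching, and it has no edge between the remaining $|S|-j$ rows of $S$ and the remaining $|T|-j$ columns of $T$. Hence $(|S|-j)+(|T|-j)\leq t-j$, that is, $j\geq s\geq1$. Since $(1-\frac1{2r})^r\geq\frac12$, we conclude that
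\[
|\det M^*|\geq(2r)^{-j}\Big(1-\frac1{2r}\Big)^{rs}|\det M|\geq(2r)^{-j}2^{-j}|\det M|>(4r)^{t-j}.
\]
So $M^*$ is the required matrix.
\end{proof}

To apply Lemma \ref{lem:determinant} we need a large minor. We use random signs, as in the Godsil--Gutman estimator for the permanent \cite{GG}. We then locate the minor through characteristic polynomials, as in the derandomized volume sampling of Deshpande and Rademacher \cite{DR}.

\begin{lemma}\label{lem:minor}
Let $G$ be a bipartite graph with average degree $d>0$ and maximum degree at most $D$. In deterministic polynomial time one can find, for some $t\geq1$, a $t\times t$ matrix $M$ with entries in $\{-1,0,1\}$ whose support graph is a subgraph of $G$ and which satisfies
\[
(\det M)^2>\left(\frac{d^3}{2^{11}D^2}\right)^t.
\]
\end{lemma}

\begin{proof}
Let $G$ have $N$ vertices and $m=dN/2$ edges. Let $W$ be its biadjacency matrix, with an independent uniform sign on each non-zero entry. In the sum
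\[
\tr\big((WW^{\top})^2\big)=\sum_{x,x',y,y'}W_{xy}W_{x'y}W_{x'y'}W_{xy'},
\]
the terms with $x\neq x'$ and $y\neq y'$ have mean zero. Of the other terms, at most $2mD$ are non-zero, and these equal $1$. Using conditional expectations, fix the signs so that the trace is at most $2mD$.

The eigenvalues of $WW^\top$ are non-negative, there are at most $N$ of them, their sum is $m$ and the sum of their squares is at most $2mD$. Those which are at least $m/(2N)=d/4$ have sum at least $m/2$. By the Cauchy--Schwarz inequality, their number is at least $t=\lceil m/(8D)\rceil$.

For a matrix $Z$, let $V(Z)$ be the sum of the squares of its $t\times t$ minors. By the Cauchy--Binet formula, $V(Z)$ is the $t$-th elementary symmetric function of the eigenvalues of $ZZ^\top$. Up to sign, this is a coefficient of the characteristic polynomial, so it can be computed in polynomial time. Moreover, $V(W)\geq(d/4)^t$. The number of $t\times t$ minors of $W$ is at most
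\[
\binom N{2t}\leq\left(\frac{\ee N}{2t}\right)^{2t}\leq\left(\frac{22D}{d}\right)^{2t}.
\]
As $4\cdot22^2<2^{11}$, the mean square of these minors exceeds $(d^3/(2^{11}D^2))^t$.

If a matrix has more than $t$ rows, then removing a uniformly random row preserves this mean square in expectation. By computing $V$ for each choice, we can therefore remove a row without decreasing the mean square. The same is true for columns. Continuing until a $t\times t$ matrix remains, we obtain $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Greedily pass to a spanning bipartite subgraph $G'$ with average degree $d'\geq d/2$.

(i) Apply Lemma \ref{lem:matching} to $G'$ with $k=2$. The upper bound on $\kappa$ there is $d'^2/(144D)\geq2^{10}r/144$, so we may take $\kappa=4r$. With probability at least $1/2$, we get a $t\times t$ subgraph with more than $(4r)^t$ perfect matchings. Lemma \ref{lem:permanent} then finds an $r$-regular subgraph with probability at least $1/2$. Each trial takes polynomial time and its output can be checked, so we repeat until a trial succeeds.

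(ii) We have $d'^3/(2^{11}D^2)\geq16r^2$. Hence the matrix which Lemma \ref{lem:minor} finds for $G'$ satisfies $|\det M|>(4r)^t$, and Lemma \ref{lem:determinant} applies.
\end{proof}

\section{Completing the proof}\label{sec:complete}

By \eqref{eq:easy}, Theorem \ref{thm:almost} deals with the first outcome of Lemma \ref{lem:classes}. We give two ways of dealing with the second. The first one is randomized.

\begin{lemma}\label{lem:random}
Let $R\geq36$ be even and let $\lambda\geq(6KR)^{2R}$. In any $(R,\lambda,K)$-graph one can find, in expected polynomial time, a subgraph with maximum degree at most $R$ and average degree at least $R/3$.
\end{lemma}

\begin{proof}
Let $H$ be the $R$-uniform hypergraph on $B$ with an edge $N(a)$ for each $a\in A$. Its maximum degree is at most $D=\lambda R$. Since $|B|\leq K|A|/\lambda$, we have
\[
\frac{RD}{2}\left(\frac{|A|}{6|B|D}\right)^R\geq\frac{\lambda R^2}{2(6KR)^R}\geq\frac{R^2\sqrt\lambda}{2}\geq3R\sqrt D.
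\]
So Lemma \ref{lem:matching} gives a set $U\subset B$ of size $Rt$ such that, with probability at least $1/2$, the hypergraph $H[U]$ has more than $(3R\sqrt D)^t$ perfect matchings.

Run the $(R/2,R)$-greedy procedure on the graph induced by $U$ and $\{a\in A:N(a)\subset U\}$, and let $m$ and $S$ be as in \eqref{eq:greedy}. If $m\geq Rt/2$, then the selected vertices, the set $U$ and the added edges form a graph with $mR/2$ edges, at most $3m$ vertices and maximum degree at most $R$. This is the subgraph we want.

Suppose that $m<Rt/2$. By \eqref{eq:greedy}, $|S|\leq m/2$, and every edge of $H[U]$ which comes from an unselected vertex has more than $R/2$ elements in $S$. A perfect matching of $H[U]$ therefore contains at most $m/R<t/2$ such edges. We can specify a perfect matching in two stages. First we name its edges which come from selected vertices, in at most $\sum_{j\leq t}\binom{Rt}{j}\leq(\ee R)^t$ ways. Then, fewer than $t/2$ times, we name the edge which covers the first uncovered element of $U$, in at most $D$ ways each time. So $H[U]$ has at most $(\ee R\sqrt D)^t$ perfect matchings.

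It follows that $m\geq Rt/2$ with probability at least $1/2$, and we repeat until this happens.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d$ be the integer part of a quarter of the average degree. If $C$ is large, then $d\geq r$ and $d$ is at least an eighth of the average degree. Set
\[
R=2^{17}r,\qquad P=4R,\qquad Q=P\lceil\log(24R)\rceil.
\]
We check that the hypothesis of Lemma \ref{lem:classes} holds if $C$ is a large enough absolute constant. If the minimum in the theorem is $r\log(\Delta/r)$, this follows from $\log(\Delta/d)\leq\log(\Delta/r)$. Otherwise $r\leq\log\Delta$, so $Q+2P\log\log\Delta=O(r\log\log\Delta)$, and it follows again.

If Lemma \ref{lem:classes} returns an $(R,\lambda,K)$-graph with $\lambda\geq2^Q$ and $K\leq4\lambda^{1/P}$, then
\[
(6KR)^{2R}\leq(24R)^{2R}\lambda^{1/2}\leq2^{Q/2}\lambda^{1/2}\leq\lambda,
\]
and we apply Lemma \ref{lem:random}. If it returns an $(R,1,8)$-graph, we use \eqref{eq:easy}. Either way we have a subgraph with maximum degree at most $R$ and average degree at least $2R/9$. Since $(2R/9)^2\geq2^{12}rR$, Theorem \ref{thm:almost}(i) finds an $r$-regular subgraph in it.
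\end{proof}

We turn to the deterministic counterpart of Lemma \ref{lem:random}. Its proof takes two ingredients from Janzer and Sudakov \cite{JS}: large codegrees are rare in the absence of $K_{r,r}$, and vertices should be sampled with probability proportional to their degrees.

\begin{lemma}\label{lem:sampling}
Let $r,R$ be positive integers and let $\lambda\geq(12r^2K)^{rR}$. In any $(3rR,\lambda,K)$-graph one can find, in deterministic polynomial time, either a copy of $K_{r,r}$ or a subgraph with maximum degree at most $24R$ and average degree at least $R/9$.
\end{lemma}

\begin{proof}
Put $D=3rR\lambda$, $L=6rK$ and $c=rD^{1-1/r}$. All degrees in $B$ are at most $D$. Since $rR\leq(2r)^R$, we have $rRL^R\leq(12r^2K)^R\leq D^{1/r}$, and so
\begin{equation}\label{eq:room}
RL^Rc\leq D.
\end{equation}
Call a pair of distinct vertices in $B$ \emph{heavy} if they have more than $c$ common neighbours.

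\medskip
\noindent\emph{Claim.} Let $b\in B$, let $T=N(b)$, and let $S$ be the set of vertices forming a heavy pair with $b$. If $e(S,T)>r|T|$, then we can find a $K_{r,r}$.

\medskip
\noindent\emph{Proof of Claim.} Let $z=e(S,T)/|T|$, so that $|S|\geq z>r$. Each vertex of $S$ has more than $c\geq r|T|^{1-1/r}$ neighbours in $T$, so $z\geq r|S||T|^{-1/r}$. By convexity,
\[
\sum_{a\in T}\binom{|N(a)\cap S|}{r}\geq|T|\binom zr\geq|T|\left(\frac zr\right)^r\geq|S|^r\geq r\binom{|S|}{r}.
\]
Thus a uniformly random $r$-subset of $S$ has at least $r$ common neighbours in $T$ in expectation. Choose its elements one at a time so that the conditional expectation, which is an explicit sum of $|T|$ terms, does not decrease. This gives a $K_{r,r}$. $\Box$

\medskip
We may now assume that $e(S,T)\leq r|T|$ for every $b$. Summing over $b$, there are at most $r\cdot3rR|A|$ triples $(a,b,b')$ in which $b,b'\in N(a)$ form a heavy pair. So for at least half of the vertices $a\in A$, the graph of heavy pairs on $N(a)$ has average degree at most $2r$. In each such graph, the minimum-degree greedy algorithm finds an independent set of size at least $3rR/(2r+1)\geq R$. Keep the edges from $a$ to $R$ vertices of this set, and discard all other edges and all other vertices of $A$.

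We are left with a graph on parts $A_1$ and $B$, where $|A_1|\geq|A|/2$. In it, each vertex of $A_1$ has degree $R$, and any two vertices of $B$ have at most $c$ common neighbours. From now on, neighbourhoods refer to this graph. Define
\[
x=\frac RD,\qquad\mu=x|A_1|,\qquad p_b=\max\left\{\frac{|N(b)|}{D},\frac1L\right\},\qquad q_a=\frac{x}{\prod_{b\in N(a)}p_b}.
\]
Here $p_b\leq1$, and $q_a\leq RL^R/D\leq1$ by \eqref{eq:room}. Put each $b\in B$ into $B'$ with probability $p_b$, and mark each $a\in A_1$ with probability $q_a$, all independently. Let $A'$ be the set of marked vertices $a$ with $N(a)\subset B'$. Each $a\in A_1$ lies in $A'$ with probability $x$. Also, $|B|/L\leq|A_1|/(3r\lambda)=\mu$. Hence
\[
\E[|A'|]=\mu\qquad\text{and}\qquad\E[|B'|]\leq\frac{R|A_1|}{D}+\frac{|B|}{L}\leq2\mu.
\]

Next we bound the expectation of $Z=\sum_{b\in B}|N(b)\cap A'|^2$. For distinct $a,a'\in A_1$,
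\[
\mathbb P(a'\in A'\mid a\in A')=\frac{x}{\prod_{b\in N(a)\cap N(a')}p_b}.
\]
Fix an edge $ab$, and sum this over all $a'\in N(b)\setminus\{a\}$. The vertices $a'$ with $N(a)\cap N(a')=\{b\}$ contribute at most $|N(b)|x/p_b\leq Dx=R$. There are at most $Rc$ other vertices $a'$, and by \eqref{eq:room} they contribute at most $RcxL^R\leq R$. It follows that $\E[Z]\leq R\mu(1+2R)\leq3R^2\mu$.

Consequently
\[
\Phi=|A'|-\frac{|B'|}{8}-\frac{Z}{12R^2}
\]
has expectation at least $\mu/2$. It is a combination of polynomially many monomials in the indicators of our random choices, so we can find an outcome with $\Phi>0$ by conditional expectations. For this outcome, $A'\neq\emptyset$, $|B'|\leq8|A'|$ and $Z\leq12R^2|A'|$.

The graph on $A'\cup B'$ has $R|A'|$ edges. Removing the vertices of $B'$ of degree greater than $24R$ destroys at most $Z/(24R)\leq R|A'|/2$ of them. At most $9|A'|$ vertices remain, so the resulting graph has average degree at least $R/9$.
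\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Again let $d$ be the integer part of a quarter of the average degree. Set
\[
R=2^{37}r^2,\qquad P=2rR,\qquad Q=P\lceil\log(48r^2)\rceil.
\]
If $r\leq\log\Delta$, then $Q+2P\log\log\Delta=O(r^3\log\log\Delta)$. Otherwise $\log(\Delta/d)<r$. So for a large enough absolute constant $C$, we can apply Lemma \ref{lem:classes} with $3rR$ in place of $R$.

If it returns a $(3rR,1,8)$-graph, then by \eqref{eq:easy} we can apply Theorem \ref{thm:almost}(ii) at once. Otherwise it returns a $(3rR,\lambda,K)$-graph with
\[
(12r^2K)^{rR}\leq(48r^2)^{rR}\lambda^{1/2}\leq2^{Q/2}\lambda^{1/2}\leq\lambda.
\]
Lemma \ref{lem:sampling} then gives either $K_{r,r}$, which is $r$-regular, or a subgraph with maximum degree at most $24R$ and average degree at least $R/9$. In the latter case Theorem \ref{thm:almost}(ii) applies, because $(R/9)^3\geq2^{18}r^2(24R)^2$.
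\end{proof}

\section{Concluding remarks}\label{sec:remarks}

If running time is ignored, then permanents can be evaluated exactly and Theorem \ref{thm:JSV} is not needed. The proof of Theorem \ref{thm:main} then derives the upper bounds of \cite{JS} and \cite{CJMM} from counting and the max-flow min-cut theorem alone. We end with two comments on the scope of our results.

\begin{itemize}
\item In a graph with average degree $d$ and maximum degree $O(d)$, our deterministic algorithm finds a regular subgraph of degree $\Omega(\sqrt d)$, while the randomized one achieves $\Omega(d)$. Lemma \ref{lem:determinant} cannot give more, since by Hadamard's inequality a $t\times t$ minor is at most $D^{t/2}$ in absolute value. It would be interesting to reach degree $\Omega(d)$ deterministically and, more generally, to derandomize Theorem \ref{thm:main} without loss.

\item Our algorithms need the average degree to exceed $r$ by at least a large constant factor. This is harmless in the Erd\H os--Sauer problem, but it means that we do not obtain an algorithm under the exact hypotheses of Theorem \ref{thm:AFK}.
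\end{itemize}

\end{document}
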